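\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\ep{\varepsilon}
\def\de{\delta}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\De{\Delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Non-commuting exponential weights]{Non-commuting exponential weights,
matrix valued potential theory and non-abelian Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A potential theory is developed for matrix valued orthogonal polynomials of arbitrary size
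whose weight is built from sums and products of non-commuting exponentials with a large parameter $n$.
In general such a weight has no spectral curve on which the orthogonality becomes scalar.
We prove that the zeros have a limit distribution and that the block Hankel determinants have a limiting
free energy. Except for countably many ratios of the degree to $n$, the orthonormal polynomials have
$n$-th root asymptotics. All limits come from one extremal problem for subharmonic families of
ultrametric norms. The main hypothesis is analytic continuation outside a polar set, and it is sharp.
In particular, there is a real analytic $2\times 2$ potential without a limit zero distribution.
As an application we obtain the continuum limit of the non-abelian Toda lattice for Hermite type
weights deformed by any finite number of non-commuting flows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

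Orthogonal polynomials with matrix coefficients go back to Krein \cite{Krein}, and their analytic theory is
surveyed in \cite{DPS}. They give solutions of the non-abelian Toda lattice of \cite{BMRL}, \cite{Gekh},
and they are a tool for periodic tiling models \cite{DK}. In both applications the weight depends
exponentially on a parameter $n$, and one wants to know what happens when the degree is proportional
to $n$. For a scalar weight $e^{-2n\varphi}$ the answer is due to Gonchar and Rakhmanov \cite{GR} and to Mhaskar
and Saff \cite{MS}, see \cite{ST}. For any continuous $\varphi$ of sufficient growth the zeros
follow the equilibrium measure in the external field $\varphi$. Extremal problems of this kind also govern
the continuum limit of the scalar Toda lattice, see Deift and McLaughlin \cite{DM}.

Ismail, Koelink and Rom\'an \cite{IKR} construct Hermite type weights in a factorized form $W=LTL^\ast$, and they
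solve the non-abelian Toda lattice by multiplying $W$ by $e^{-xt\La}$. This deformation requires
$\La W=W\La^\ast$, which for their irreducible weights leaves only scalar $\La$.
Dea\~no, Morey and Rom\'an \cite{DMR} use matrix polynomials $\La(x)$ with the same symmetry.
Without the symmetry one has to pass to $e^{-t\La(x)}W(x)e^{-t\La(x)^\ast}$, in the spirit of the multicomponent Toda
hierarchy \cite{AFM}, and successive deformations no longer commute.
Our goal is to extend the scalar theorem to the weights that arise in this way.

The published asymptotic results stay close to the scalar case. Dea\~no, Kuijlaars and Rom\'an \cite{DKR}
treat fixed weights on $[-1,1]$. In Dea\~no and Rom\'an \cite{DR} and in Lahiry \cite{Lah} the
parameter $n$ enters only through a scalar factor. When the eigenvectors of the weight are independent of $n$ and
are parametrized by its spectral curve, the orthogonality can be made scalar on that curve, see Charlier \cite{Char}, Bertola
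\cite{Bert}, Groot and Kuijlaars \cite{GK}. The closest work is by Alves \cite{Alves}, who obtains strong
asymptotics on the real line for $2\times 2$ weights with two different exponential rates. There all factors of the weight commute,
the curve has genus zero, and the equilibrium measure is assumed to be one-cut regular.
No such reduction is available for a product of non-commuting exponentials, whose eigenvectors move with $n$.

In Section \ref{sec:weights} we consider $N\times N$ weights of the form
\[
W_n(x)=L_n(x)\,\diag\bigl(e^{-2n\varphi_1(x)},\dots,e^{-2n\varphi_m(x)}\bigr)\,L_n(x)^\ast .
\]
The number $m$ is arbitrary and the $\varphi_j$ are merely continuous. The entries of the
$N\times m$ matrix $L_n$ are finite sums of terms $n^pa(x)g(x)^n$, where $a$ and $g$
continue analytically along all paths that avoid a closed polar set. We also exclude constant phases such as $(-1)^n$,
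and we impose crude upper and lower bounds on $W_n$.
The main result, Theorem \ref{thm:main}, gives the limit zero distribution, the
free energy and the $n$-th root asymptotics for all these weights. Nothing is assumed about
commutativity, eigenvalue crossings or the support of the limit measure.
The unknown in the extremal problem is no longer a function, but an ultrametric
norm depending subharmonically on a point of the plane. We do not obtain strong asymptotics.

The proof rests on the fact that a tensor product of subharmonic families of ultrametric norms is again subharmonic,
which is established in Section \ref{sec:maxprinciple}. In Section \ref{sec:kernel} we apply it to a competitor in the
extremal problem and the Cauchy transform of the Christoffel--Darboux kernel.
Several of the ideas have their origin elsewhere. The description of reproducing kernels by envelopes is standard in the scalar case, see
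\cite{ST}, \cite{BB}, and envelopes of Banach norms are studied by Coifman and Semmes \cite{CS}.
Ultrametric norms record exponential growth rates in Katzarkov et al.\ \cite{KNPS}.
A two-dimensional case of the tensor product property is essentially a theorem of Eremenko and Sodin \cite{ES}, and
our proof uses the sup-convolution from the theory of viscosity solutions \cite{CIL}.

The continuation hypothesis is the one from Stahl's theorem on Pad\'e approximants \cite{Stahl}. It is not needed
for positive scalar weights, but in Section \ref{sec:counter} we show that for matrix weights any non-polar compact set of
singularities off the interval can destroy the limit. Finally, in Section \ref{sec:Toda} we return to the Hermite type weights of
\cite{IKR} and derive the continuum limit of the non-abelian Toda lattice.

\section{Preliminaries}\label{sec:prelim}

We fix notation and collect the known results that we use. General references are \cite{DPS} for
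Section \ref{ssec:MVOP} and \cite{Rans} for Section \ref{ssec:subh}.
We write $t_+=\max(t,0)$, and $C$ denotes a constant which may change from line to line.

\subsection{Matrix valued orthogonal polynomials}\label{ssec:MVOP}
Let $W\geq 0$ be an $N\times N$ matrix function on $\R$ with finite moments, which is positive definite on some interval.
For a row $p$ of polynomials put $\|p\|^2=\int pWp^\ast dx$. The monic orthogonal polynomials satisfy
\[
\int P_dWP_k^\ast\,dx=\de_{d,k}H_d,\qquad xP_d=P_{d+1}+B_dP_d+C_dP_{d-1},
\]
with $C_d=H_dH_{d-1}^{-1}$ and $C_0=0$. The block Hankel determinant is $Z_d=\prod_{k<d}\det H_k$.
Put $p_d=H_d^{-1/2}P_d$ and $A_d=H_{d-1}^{-1/2}H_d^{1/2}=\int xp_{d-1}Wp_d^\ast\,dx$.

Let $J_d$ be the Hermitian block Jacobi matrix of size $Nd$. It represents the form $\int x\,pWp^\ast dx$
relative to $\|p\|^2$ on the rows of degree less than $d$, and $\det P_d(z)=\det(z-J_d)$.
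The Christoffel--Darboux kernel is $K_d(x,y)=\sum_{k\leq d}p_k(x)^\ast p_k(y)$, and we write $K_d(z)=K_d(z,z)$. For rows $p$
of degree at most $d$ and columns $\xi\in\C^N$ we have
\begin{equation}\label{eq:reproducing}
p(z)=\int p(x)W(x)K_d(x,z)\,dx,\qquad \xi^\ast K_d(z)\xi=\max_{\deg p\leq d}\frac{|p(z)\xi|^2}{\|p\|^2}.
\end{equation}
So $K_d(z)$ increases with $d$ and decreases when $W$ increases.
By the recurrence, $z-J_d$ maps the block column with entries $p_0(z),\dots,p_{d-1}(z)$ to the one with entries
$0,\dots,0,A_dp_d(z)$. Hence
\begin{equation}\label{eq:Kandp}
p_d(z)^\ast p_d(z)\leq K_d(z)\leq\bigl(1+\|A_d\|^2|\im z|^{-2}\bigr)\,p_d(z)^\ast p_d(z),\qquad z\notin\R.
\end{equation}

\subsection{Non-abelian Toda lattice}\label{ssec:Toda}
For the weight $e^{-xt}W(x)$ it is shown in \cite[Prop.~2.2]{IKR} and its proof that
\begin{equation}\label{eq:Toda}
\dot C_d=C_dB_{d-1}-B_dC_d,\qquad \dot B_d=C_d-C_{d+1},\qquad \dot H_d=-B_dH_d .
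\end{equation}
Taking traces and summing shows that $Z_d$ plays the role of the tau function:
\begin{equation}\label{eq:tau}
\frac{d}{dt}\log Z_d=-\sum_{k<d}\tr B_k=-\tr J_d,\qquad \frac{d^2}{dt^2}\log Z_d=\tr C_d=\tr A_d^\ast A_d .
\end{equation}

\subsection{Subharmonic functions}\label{ssec:subh}
We count the constant $-\infty$ as subharmonic, and almost everywhere refers to area.
\begin{enumerate}
\item[(S1)] A subharmonic function is the limit of its means over shrinking discs. So an inequality between two
subharmonic functions which holds almost everywhere holds everywhere.
\item[(S2)] Decreasing limits of subharmonic functions are subharmonic. If subharmonic functions $f_n$ are locally uniformly bounded
above, then there is a subharmonic $f\geq\limsup f_n$ with equality almost everywhere.
\item[(S3)] A closed polar set $E\subset\C$, i.e.\ one of logarithmic capacity zero, has zero area and connected complement.
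A subharmonic function on $\C\setminus E$ which is bounded above extends subharmonically to $\C$, and so is constant.
\end{enumerate}

\section{Matrix valued weights of exponential type}\label{sec:weights}

In this section we describe the weights and the extremal problem, and we state the main result.

\subsection{The matrix valued weight}\label{ssec:weight}
Let $E\subset\C$ be a closed polar set, let $X$ be the universal cover of $\C\setminus E$, and let $\Ga$ be the
countable group of deck transformations. We denote a point of $X$ and its image in $\C$ by the same letter.
The group acts on functions by $(\gamma f)(\gamma z)=f(z)$.
Fix a countable $\Ga$-invariant field $\F_0$ of meromorphic functions on $X$, and a countable $\Ga$-invariant
multiplicative group $G$ of holomorphic functions without zeros on $X$. In practice they are generated by all
branches of the functions occurring in the weight. We assume the non-resonance condition
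\begin{equation}\label{eq:nonres}
\text{the only constant of modulus one in $G$ is $1$.}
\end{equation}

Let $\F=\F_0(n)$ be the field of rational functions of an indeterminate $n$, and let $\cR=\F[G]$ be the group algebra.
Both are countable and carry an action of $\Ga$. For $a=\sum_g a_g[g]\in\cR$ and large integers $n$ we put
\[
a_n(z)=\sum_g a_g(z,n)\,g(z)^n,\qquad \deg_z a=\max\{\log|g(z)| : a_g\neq0\},
\]
with $\deg_z0=-\infty$. For vectors and matrices over $\cR$ the evaluation is entrywise, and $\deg_z$ is the maximum over the entries.

A point $z\in X$ is \emph{generic} if it lies over $\C\setminus\R$, no non-zero element of $\F_0$ has a zero or pole at $z$, and
$|g(z)|\neq1$ for all $g\in G\setminus\{1\}$. By \eqref{eq:nonres} almost every point is generic.
At a generic point one term of $a_n(z)$ dominates, so that
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}\tfrac1n\log|a_n(z)|=\deg_za .
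\end{equation}

A sequence of weights $W_n$ on $\R$ is of \emph{exponential type} if it has the following properties.
\begin{enumerate}
\item[(W1)] There are finitely many open intervals $I_j\subset\R\setminus E$, each identified with one of its lifts to $X$,
continuous functions $\varphi_j\colon I_j\to\R$, and columns $\ell_j\in\cR^N$ such that
\[
e^{-o(n)}W_n(x)\leq\sum_{j\,:\,x\in I_j}e^{-2n\varphi_j(x)}\,\ell_{j,n}(x)\,\ell_{j,n}(x)^\ast\leq e^{o(n)}W_n(x)
\]
outside a set of zero length. The $o(n)$ is uniform on compact sets which contain no endpoint of an $I_j$.
\item[(W2)] $W_n\geq e^{-Cn}I$ on some fixed interval.
\item[(W3)] $W_n\leq\omega\, e^{-nQ}I$, where $\omega\in L^1(\R)$, $Q$ is continuous and $Q(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\end{enumerate}
The intervals may overlap and may be unbounded. The $\ell_j$ are the columns of the matrix $L_n$ of
Section \ref{sec:intro}. From now on $P_d$, $H_d$, $K_d$, etc.\ refer to $W_n$, and
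\[
\nu_{n,d}=\frac1n\sum_{\det P_d(x)=0}\de_x
\]
counts the zeros with multiplicity.

\subsection{The extremal problem}\label{ssec:extremal}
We write ultrametric seminorms logarithmically. A \emph{gauge} on a vector space $V$ over $\F$ is a map
$v\colon V\to[-\infty,\infty)$ with
\[
v(0)=-\infty,\qquad v(c\ell)=v(\ell)\quad(c\in\F\setminus\{0\}),\qquad v(\ell+\ell')\leq\max\bigl(v(\ell),v(\ell')\bigr).
\]
The last inequality is an equality if $v(\ell)\neq v(\ell')$.
A \emph{subharmonic family} over an open set $\Omega\subset X$ consists of gauges $v(z,\cdot)$, $z\in\Omega$, such that
$v(\cdot,\ell)$ is subharmonic for each $\ell\in V$. If $V=\cR^N$, viewed as columns or as rows, and
\[
v(z,[g]\ell)=\log|g(z)|+v(z,\ell),\qquad g\in G,
\]
we call $v$ an \emph{$\cR$-family}. At generic points we then have $v(z,a\ell)=\deg_za+v(z,\ell)$ for all $a\in\cR$.
An example is $\deg$, and the maximum of two $\cR$-families is an $\cR$-family.
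A family is \emph{equivariant} if $v(\gamma z,\gamma\ell)=v(z,\ell)$ for $\gamma\in\Ga$.

A \emph{frame} is a matrix $M\in\mathrm{SL}_N(\cR)$. Its columns are denoted by $m_i$ and the rows of $M^{-1}$ by $m^i$.
For $M=I$ we write $e_i$ and $e^i$. The logarithmic determinant of an $\cR$-family on columns is
\[
\tr v(z)=\inf_M\sum_{i=1}^Nv(z,m_i).
\]
For $s>0$ let $\cU_s$ be the class of equivariant $\cR$-families $u$ on columns over $X$ such that, for some $C=C(u)$,
\begin{gather}
u(z,\ell)\geq\deg_z\ell-C,\qquad u(z,e_i)\leq s\log(1+|z|)+C,\label{eq:growth}\\
u(x,\ell_j)\leq\varphi_j(x)\quad\text{for all $j$ and all $x\in I_j$}.\label{eq:obstacle}
\end{gather}

\begin{thm}\label{thm:main}
Let $W_n$ be of exponential type. For every $s>0$ the class $\cU_s$ has a largest element $U^s$. There are a
real number $\kappa(s)$ and a compactly supported positive measure $\mu_s$ on $\R$ of mass $Ns$ such that at all generic points
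\begin{equation}\label{eq:traceU}
\tr U^s(z)=\kappa(s)+\int\log|z-x|\,d\mu_s(x).
\end{equation}
The measure $\mu_s$ is weakly continuous in $s$, and $\kappa$ has at most countably many discontinuities.
If $n\to\infty$ and $d/n\to s$, then
\begin{enumerate}
\item[(i)] $\nu_{n,d}\to\mu_s$ weakly;
\item[(ii)] $n^{-2}\log Z_d\to-2\int_0^s\kappa(\sigma)\,d\sigma$;
\item[(iii)] if $\kappa$ is continuous at $s$, then $\frac1n\log\det H_d\to-2\kappa(s)$. Moreover, at every generic point
the $n$-th roots of the singular values of $p_d(z)$ converge, and
\[
\tfrac1n\log|p_d(z)\,\ell_n(z)|\to U^s(z,\ell),\qquad \ell\in\cR^N.
\]
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{ssec:proof}.

\begin{rmk}\label{rmk:main}
(i) For the scalar weight $e^{-2n\varphi}$ the function $U^s(\cdot,1)$ is the largest subharmonic function of growth $s\log|z|$
lying below $\varphi$. So we recover the theorem of \cite{GR}, \cite{MS}.
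\par\noindent
(ii) Suppose that $G$ is trivial and that $\ell_1,\dots,\ell_N$ is a basis which $\Ga$ permutes up to scalars.
Then each $u\in\cU_s$ is dominated by the element $\sum c_j\ell_j\mapsto\max\{u(z,\ell_j):c_j\neq0\}$ of $\cU_s$. The extremal problem
thus becomes a scalar one on an $N$-sheeted curve, in accordance with \cite{Char}, \cite{Bert}, \cite{Alves}.
\par\noindent
(iii) In contrast with (i), $\kappa$ can jump. On $(1,2)$ take $\varphi_j=0$, $\ell_{1,n}=(1,0)^t$ and
$\ell_{2,n}=(-(cx)^n,1)^t$ with $c>1$. For $d<n$ the polynomials $p_2$ and $x^np_1$ formed from a row $p=(p_1,p_2)$ have no monomial in common. So
\eqref{eq:reproducing} gives $\det K_d(z)\leq e^{Cn}c^{-2n}$, with $C$ independent of $c$. For $d\geq n$ the rows
$(1,(cx)^n)$ and $(0,1)$ are available. They are orthonormal, so $\det K_d(z)\geq1$.
By \eqref{eq:sandwich} below, $\kappa$ jumps at $s=1$ if $c$ is large.
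\par\noindent
(iv) Condition \eqref{eq:nonres} rules out weights such as $(1+(-1)^n)^2+e^{-2n\varphi}$, whose asymptotics depend on the parity of $n$.
\end{rmk}

\section{A maximum principle for families of gauges}\label{sec:maxprinciple}

We construct a subharmonic function that compares an $\cR$-family on columns with one on rows.
This is done first in finite dimension over $\F$, and then for $\cR^N$ by averaging over $G$.

\subsection{Tensor products}\label{ssec:tensor}
Let $V$ and $V'$ be finite-dimensional over $\F$. A basis $(b_i)$ of $V$ is \emph{adapted} to a gauge $v$ if
$v(\sum c_ib_i)=\max\{v(b_i):c_i\neq0\}$. This means that each of the subspaces $\{v\leq t\}$ is spanned by basis vectors.
Any two chains of subspaces of $V$ are spanned by subsets of one basis, so any two gauges have a common adapted basis.

For gauges $v$ on $V$ and $w$ on $V'$ we define a gauge on $V\otimes V'$ by
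\[
(v\otimes w)(\theta)=\inf\Bigl\{\max_k\bigl(v(x_k)+w(y_k)\bigr):\theta=\sum_kx_k\otimes y_k\Bigr\}.
\]
If $(b_i)$ and $(b'_j)$ are adapted, the infimum is attained by the expansion $\theta=\sum c_{ij}b_i\otimes b'_j$.
Indeed, if $c_{ij}\neq0$, then in any other expansion there is a $k$ such that $x_k$ involves $b_i$ and $y_k$ involves $b_j'$.
So $(b_i\otimes b'_j)$ is adapted to $v\otimes w$, with values $v(b_i)+w(b_j')$.

\begin{prop}\label{prop:tensor}
If $v$ and $w$ are subharmonic families on $V$ and $V'$, then $v\otimes w$ is a subharmonic family on $V\otimes V'$.
\end{prop}

Note that $(v\otimes w)(z,\theta)$ is a minimum of subharmonic functions, and that the minimizing bases can vary wildly with $z$.
The case $v=w$, $\dim V=2$, $\theta$ antisymmetric, corresponds to the theorem of Eremenko and Sodin \cite{ES}.

\begin{proof}
Fix $\theta\neq0$ and put $f(z)=(v\otimes w)(z,\theta)$. For a pair $\beta$ of bases put
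\[
f_\beta(z)=\max\{v(z,b_i)+w(z,b'_j):c_{ij}\neq0\}.
\]
There are countably many $\beta$, each $f_\beta$ is subharmonic, and $f=\min_\beta f_\beta$. The minimum at $z$ is attained
by every pair of bases adapted to $v(z,\cdot)$ and $w(z,\cdot)$. The statement is local, so we work on a disc.

Assume first that for some $c>0$ all functions $f_\beta+c|z|^2$ are finite and convex.
Given two points $z_0$, $z_1$, choose $\beta$ adapted at both. Then $f\leq f_\beta$ on the segment $[z_0,z_1]$ with equality at the
endpoints. Hence $f+c|z|^2$ is convex. By Alexandrov's theorem \cite[\S6.3--6.4]{EG}, a convex function has a second
order Taylor expansion almost everywhere, and its Hessian is a non-negative matrix measure whose absolutely continuous part is given by this
expansion. So the singular part of $\De f$ is non-negative.
Almost every point is a density point of one of the sets $\{f=f_\beta\}$ at which both $f$ and $f_\beta$ have a
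second order expansion. At such a point the expansions agree, and the one for $f_\beta$ has non-negative Laplacian. So the absolutely
continuous part of $\De f$ is non-negative as well, and $f$ is subharmonic.

For the general case observe that $f=\inf_\beta f_\beta$ commutes with decreasing limits of $v$ and $w$, so that by (S2) we may approximate from above.
On a closed disc $D$ the families are bounded above, uniformly in the vector, since a gauge is bounded by its maximum on a fixed basis.
Replacing their values on non-zero vectors by $\max(v,-C)$ and $\max(w,-C)$, we may assume that these values lie in $[-C,C]$. Put
\[
v^\ep(z,\ell)=\sup_{y\in D}\bigl(v(y,\ell)-|z-y|^2/\ep\bigr),
\]
and define $w^\ep$ likewise. These are gauges, and they decrease to $v$ and $w$ as $\ep\downarrow0$ by upper semicontinuity.
For $\ell\neq0$ the function $v^\ep(z,\ell)+|z|^2/\ep$ is a supremum of affine functions, so it is convex and continuous.
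On a smaller disc and for small $\ep$, $v^\ep(z,\ell)$ is the supremum of the subharmonic functions $v(z+h,\ell)-|h|^2/\ep$
over $|h|^2\leq2C\ep$. Being continuous, it is subharmonic. So the first case applies to $v^\ep$ and $w^\ep$, with $c=2/\ep$.
\end{proof}

Now let $V'$ be the dual of $V$, and let $v$, $w$ be finite on non-zero vectors. The subspaces $\{v\leq t\}$ and the annihilators of
the subspaces $\{w\leq t\}$ form two chains in $V$. So there is a basis $(b_i)$ adapted to $v$ whose dual basis $(b^i)$ is adapted to $w$. Put
\[
\de_i=v(b_i)+w(b^i),\qquad \Psi(v,w)=\sum_i(\de_i)_+ .
\]

\begin{cor}\label{cor:Psi}
The number $\Psi(v,w)$ is independent of the choice of basis and is non-decreasing in $v$ and $w$. For subharmonic families it is
a subharmonic function. Moreover, $\max_i\de_i\leq\max_i\bigl(v(x_i)+w(x^i)\bigr)$ for every pair of dual bases $(x_i)$, $(x^i)$.
\end{cor}

\begin{proof}
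Let $\theta_p\in V^{\otimes p}\otimes(V')^{\otimes p}=\mathrm{End}(V^{\otimes p})$ be the antisymmetrizer, $1\leq p\leq\dim V$.
Expanding it in the bases $(b_i)$, $(b^i)$ shows that $(v^{\otimes p}\otimes w^{\otimes p})(\theta_p)$ is the sum of the $p$ largest $\de_i$.
So $\Psi$ is the maximum of $0$ and these numbers, and Proposition \ref{prop:tensor} applies.
The last statement follows from $\theta_1=\sum x_i\otimes x^i$.
\end{proof}

\subsection{Averaging over the exponentials}\label{ssec:averaging}
Let $v$ be an $\cR$-family on columns and $w$ an $\cR$-family on rows over $\Omega$, and assume $v\geq\deg-C$. Define
\[
\Phi(v,w)(z)=\inf_M\Phi_M(z),\qquad \Phi_M(z)=\sum_{i=1}^N\bigl(v(z,m_i)+w(z,m^i)\bigr)_+ ,
\]
where $M$ runs over all frames.

\begin{prop}\label{prop:Phi}
\begin{enumerate}
\item[(i)] $\Phi(v,w)$ agrees almost everywhere with a subharmonic function, and at every generic point it is at most its mean over
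any small disc centred there.
\item[(ii)] Let $\chi(z,r)=\max_j\bigl(\deg_z(r\ell_j)-c_j\bigr)$ for finitely many columns $\ell_j$ and real numbers $c_j$.
If $z$ is generic and $v(z,\ell_j)\leq c_j$ for all $j$, then $\Phi(v,\max(w,\chi))(z)=\Phi(v,w)(z)$.
\end{enumerate}
\end{prop}

For the proof we need frames that almost diagonalize both gauges. Fix a generic point $z$ and drop it from the notation.
For a frame $M$ and $a_i\in\cR$ put
\[
v_M\Bigl(\sum a_im_i\Bigr)=\max_i\bigl(\deg a_i+v(m_i)\bigr),\qquad
w_M\Bigl(\sum a_im^i\Bigr)=\max_i\bigl(\deg a_i+w(m^i)\bigr).
\]
Clearly $v\leq v_M$ and $w\leq w_M$.

\begin{lem}\label{lem:frame}
If also $w\geq\deg-C$, then for each $\ep>0$ there is a frame with $v_M\leq v+\ep$ and $w_M\leq w+\ep$.
\end{lem}

\begin{proof}
Since $z$ is generic, $e^{\deg}$ is a non-archimedean absolute value on $\cR$, and each non-zero element has the form $c[g](1-a)$ with
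$c\in\F$ and $\deg a<0$. By the geometric series the completion $\widehat\cR$ is a field.
As $v$ and $w$ differ from $\deg$ by bounded amounts, $e^v$ and $e^w$ extend to ultrametric norms on $\widehat\cR^N$ and its dual.

A norm is diagonal in a basis if the norm of each linear combination is the maximum of the norms of its terms. We use the following facts on
finite-dimensional spaces over a complete non-archimedean field, see \cite[\S1]{BE}. Every ultrametric norm is within any given factor
$e^{\ep/2}$ of a diagonalizable one, any two diagonalizable norms are diagonal in a common basis, and the dual of a diagonal norm is diagonal
in the dual basis. Hence there are $v'$, $w'$ within $\ep/2$ of $v$, $w$ which are diagonal in a pair of dual bases.
Rescaling one vector, we may assume that the basis is given by a matrix in $\mathrm{SL}_N(\widehat\cR)$.

This matrix is a product of elementary matrices. Approximating their off-diagonal entries by elements of $\cR$ gives frames $M$
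arbitrarily close to it. An ultrametric norm stays diagonal when each basis vector is changed by a vector of
strictly smaller norm. So $v'$ and $w'$ are diagonal in $(m_i)$ and $(m^i)$ for some frame $M$, and this frame has the required property.
\end{proof}

The next argument is an ultrametric version of Szeg\H{o}'s limit theorem for Toeplitz matrices.

\begin{proof}[Proof of Proposition \ref{prop:Phi}]
The functions $\Phi(v,\max(w,\deg-C))$ are non-negative and decrease to $\Phi(v,w)$ as $C\to\infty$. Both statements pass to this limit, so we
assume $w\geq\deg-C$.

Since $G$ is countable and abelian, there are non-empty finite sets $F_k\subset G$ such that $|gF_k\setminus F_k|=o(|F_k|)$ for each $g\in G$.
Let $V_k$ be the span over $\F$ of the $[g]e_i$ with $g\in F_k$, and let $V_k'$ be the span of the $[g^{-1}]e^i$ with $g\in F_k$.
We pair a row $r$ with a column $\ell$ by taking the coefficient of $[1]$ in $r\ell$. This makes $V_k'$ the dual of $V_k$. Put
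\[
\Psi_k(v,w)=|F_k|^{-1}\,\Psi\bigl(v|_{V_k},w|_{V_k'}\bigr).
\]
By Corollary \ref{cor:Psi} these functions are subharmonic and lie between $0$ and $N\max_i(v(e_i)+w(e^i))_+$.
So (i) follows from (S2) and dominated convergence once we show that
\begin{equation}\label{eq:Szego}
\lim_{k\to\infty}\Psi_k(v,w)=\Phi(v,w)\quad\text{at every generic point.}
\end{equation}

Fix a generic point and a frame $M$. The $[g]m_i$ and the $[g^{-1}]m^i$ form dual bases over $\F$, adapted to $v_M$ and $w_M$.
Let $F_k^\circ$ be the set of $g\in F_k$ such that $[g]m_i\in V_k$ and $[g^{-1}]m^i\in V'_k$ for all $i$. Only finitely many elements of $G$ occur in
$M$ and $M^{-1}$, so $|F_k^\circ|/|F_k|\to1$. Now $V_k$ is the direct sum of the span of the $[g]m_i$ with $g\in F_k^\circ$ and
its intersection with the span of the remaining $[g]m_i$. The space $V_k'$ splits in the same way.
The pairing is block diagonal for these splittings, and $v_M$, $w_M$ are given by the maximum over the two components.
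So the numbers $\de_i$ of the restricted pair $(v_M,w_M)$ consist of the $v(m_i)+w(m^i)$, each taken $|F_k^\circ|$ times, and
$N(|F_k|-|F_k^\circ|)$ others. By Corollary \ref{cor:Psi} the others are at most $\max_i(v_M(e_i)+w_M(e^i))$. Therefore
$\Psi_k(v_M,w_M)\to\Phi_M$.

By monotonicity $\limsup\Psi_k(v,w)\leq\Phi_M$ for every frame. For the frame of Lemma \ref{lem:frame} we also get
$\liminf\Psi_k(v,w)\geq\Phi_M-2N\ep$. This proves \eqref{eq:Szego}, and it shows that this frame satisfies $\Phi_M\leq\Phi(v,w)+2N\ep$.

For (ii) we use the same frame. From $\ell_j=\sum_i(m^i\ell_j)m_i$ we obtain
\[
\deg(m^i\ell_j)+v(m_i)\leq v_M(\ell_j)\leq c_j+\ep,
\]
so $v(m_i)+\chi(m^i)\leq\ep$. Hence $\Phi(v,\max(w,\chi))\leq\Phi_M+N\ep\leq\Phi(v,w)+3N\ep$. The opposite inequality is trivial.
\end{proof}

\section{Asymptotics of the Christoffel--Darboux kernel}\label{sec:kernel}

Let $W_n$ be of exponential type. We show that the upper growth rate of the kernel belongs to $\cU_s$, and that every element of
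$\cU_s$ is a lower bound for the kernel of slightly larger degree.

\subsection{A priori estimates}

\begin{lem}\label{lem:apriori}
Given $s_0$, there are constants $b$ and $C$ such that for $d\leq s_0n$ and all rows $p$ of degree at most $d$ we have
$e^{-Cn}I\leq H_d\leq e^{Cn}I$ and
\[
|p(z)|\leq e^{Cn}(1+|z|)^d\,\|p\|,\qquad \int_{|x|>b}pW_np^\ast\,dx\leq\tfrac12\|p\|^2,\qquad \|xp\|\leq b\,\|p\| .
\]
\end{lem}

\begin{proof}
Expanding $p$ in the Legendre polynomials of the interval in (W2) gives the bound for $|p(z)|$. Together with (W3) it shows that
$\int_{|x|>b-1}(1+x^2)pW_np^\ast dx\leq\frac12\|p\|^2$ if $b$ is large, which gives the other two inequalities.
Letting $z\to\infty$ in the first bound gives the lower bound for $H_d$. The upper bound follows from $H_d\leq\int x^{2d}W_n\,dx$ and (W3).
\end{proof}

In particular $\|J_d\|\leq b$ and $\|A_d\|\leq b$, so $\nu_{n,d}$ is supported in $[-b,b]$. The numbers
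$\kappa_{n,d}=-\frac1{2n}\log\det H_d$ are bounded, and \eqref{eq:Kandp} gives
\begin{equation}\label{eq:detK}
\frac1{2n}\log\det K_d(z)=\kappa_{n,d}+\int\log|z-x|\,d\nu_{n,d}(x)+O(1/n),\qquad z\notin\R .
\end{equation}

We also need to clear denominators. Given finitely many $a\in\cR$ and a point $z_1\in X$, we can choose a product $c_n(z)$ of a
non-zero element of $\F_0[n]$ and a power of $z-z_1$ such that $c_n$ and all $c_na_n$ are holomorphic on a small closed disc around $z_1$, with
\begin{equation}\label{eq:clearing}
|c_n(z)|\leq e^{o(n)},\qquad |c_n(z)a_n(z)|\leq\exp\bigl(n\deg_za+o(n)\bigr)
\end{equation}
uniformly on it. No power of $z-z_1$ is needed if $z_1$ is generic, so we have $\frac1n\log|c_n|\to0$ at all generic points.

Now let $Y_n$ be holomorphic matrix functions with $N$ columns on an open subset of $\C$, locally bounded in norm by $e^{Cn}$.
By \eqref{eq:clearing} and (S2) there is for each $\ell\in\cR^N$ a subharmonic function $v(\cdot,\ell)$ on the preimage in $X$ with
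\[
v(z,\ell)\geq\limsup_{n\to\infty}\tfrac1n\log|Y_n(z)\ell_n(z)|
\]
at generic points, and with equality almost everywhere. The axioms of an equivariant $\cR$-family hold almost everywhere, and so by (S1) everywhere.
We call $v$ the \emph{growth family} of $Y_n$. The growth family on rows $r$ is defined in the same way from $|r_n(z)Y_n(z)|$.

\subsection{The upper bound}
Let $v^s$ be the growth family of the block column $Y_n$ with entries $p_0,\dots,p_d$, where $d=\lfloor sn\rfloor$.
Note that $Y_n^\ast Y_n=K_d$, so $v^s$ is non-decreasing in $s$.

\begin{prop}\label{prop:upper}
We have $v^s\in\cU_s$, and the constant in \eqref{eq:growth} can be taken uniform for $s\leq s_0$.
\end{prop}

\begin{proof}
The bounds \eqref{eq:growth} follow from $K_d\geq H_0^{-1}$, \eqref{eq:reproducing}, \eqref{eq:rate}, Lemma \ref{lem:apriori} and (S1).
Let $x_0\in I_j$ and $t>\varphi_j(x_0)$. On a small closed disc around $x_0$ the functions $f_n=\frac1n\log|c_nY_n\ell_{j,n}|$ are subharmonic
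and uniformly bounded above. Since $\int\tr(W_nK_d)\,dx=N(d+1)$, condition (W1) shows that the integral of $e^{2n(f_n-t)}$ over the real diameter
tends to zero if the disc is small. Hence so does the integral of $(f_n-t)_+$.
Comparing $f_n$ with its Poisson integral on each half disc gives $\limsup f_n(z)\leq t+Ch(z)$, where $h(z)$ is the harmonic measure of the
semicircle. As $h(z)\to0$ for $z\to x_0$, (S1) gives $v^s(x_0,\ell_j)\leq t$. This proves \eqref{eq:obstacle}.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Let $u\in\cU_s$, $s'>s$ and $d=\lfloor s'n\rfloor$. At every generic point $z_0$ and for all $\ell\in\cR^N$ we have
\[
\liminf_{n\to\infty}\frac1n\log|K_d(z_0)^{1/2}\ell_n(z_0)|\geq u(z_0,\ell),\qquad
\liminf_{n\to\infty}\frac1{2n}\log\det K_d(z_0)\geq\tr u(z_0).
\]
\end{prop}

We do not construct any polynomials. Instead we represent $K_d(z_0)^{-1/2}$ as the value of a Cauchy transform,
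which we bound from above by means of Proposition \ref{prop:Phi}.

\begin{proof}
By Lemma \ref{lem:apriori} and \eqref{eq:reproducing}, cutting off $W_n$ outside $[-b,b]$ changes $K_d(z_0)$ by at most a factor $2$.
We use the truncated weight and its kernel in this proof, for which only the upper bounds on $W_n$ in (W1) and (W3) are needed. Put
\[
\Xi_n(x)=K_d(x,z_0)K_d(z_0)^{-1/2},\qquad \rho_n(x)=(x-z_0)W_n(x)\Xi_n(x),\qquad D_n(z)=\int\frac{\rho_n(x)}{z-x}\,dx .
\]
By orthonormality and \eqref{eq:reproducing} we have
\begin{equation}\label{eq:dual}
\int\Xi_n^\ast W_n\Xi_n\,dx=I,\qquad \int x^k\rho_n\,dx=0\quad(k<d),\qquad D_n(z_0)=-K_d(z_0)^{-1/2}.
\end{equation}
The Cauchy--Schwarz inequality gives $\int\|\rho_n\|\,dx\leq e^{Cn}$. Using the vanishing moments we find
$\|D_n(z)\|\leq e^{Cn}|\im z|^{-1}\min(1,(b/|z|)^d)$. So $D_n$ has a growth family $w$ on rows, defined over $\C\setminus\R$, and
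\begin{equation}\label{eq:wgrowth}
w(z,e^i)\leq C-s'\log(1+|z|).
\end{equation}

Fix $\de>0$ and put $\Phi=\Phi(u-2\de,w)$. This function is $\Ga$-invariant, since $\Ga$ permutes the frames.
By Proposition \ref{prop:Phi}(i) it is almost everywhere equal to a subharmonic function over $\C\setminus\R$.
We claim that this is also true near each point $x_0\in X$ which lies over $\R$, but not over an endpoint of an $I_j$.

Let $j$ range over the indices for which the image of $x_0$ is in $I_j$. By equivariance we may replace each $\ell_j$ by a translate under $\Ga$, so that the
lift of $I_j$ passes through $x_0$. Choose a disc $D$ around $x_0$, free of endpoints, such that
\[
u(z,\ell_j)<\varphi_j(x_0)+\de\quad(z\in D),\qquad \varphi_j(x)>\varphi_j(x_0)-\tfrac12\de\quad(x\in D\cap\R).
\]
This is possible by \eqref{eq:obstacle} and upper semicontinuity. Define an $\cR$-family over $D$ by
\[
\chi(z,r)=\max_j\bigl(\deg_z(r\ell_j)-\varphi_j(x_0)+\de\bigr),
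\]
where an empty maximum is $-\infty$. We show that $\max(w,\chi)$ extends to an $\cR$-family over all of $D$.

Fix a row $r$, a point $x_1\in D\cap\R$ and a small disc $D_1$ around $x_1$. Clear the denominators of $r$ and of the $r\ell_j$ as in
\eqref{eq:clearing}, and put $\tilde r_n=c_nr_n$. On $D_1\setminus\R$ we have $\tilde r_nD_n=\alpha_n+\beta_n$ with
\begin{align*}
\alpha_n(z)&=\int_{D_1\cap\R}\frac{\tilde r_n(z)-\tilde r_n(x)}{z-x}\,\rho_n(x)\,dx+\tilde r_n(z)\int_{\R\setminus D_1}\frac{\rho_n(x)}{z-x}\,dx,\\
\beta_n(z)&=\int_{D_1\cap\R}\frac{\tilde r_n(x)\rho_n(x)}{z-x}\,dx .
\end{align*}
The $\alpha_n$ are holomorphic on $D_1$ and locally bounded by $e^{Cn}$. So $\limsup\frac1n\log|\alpha_n|$ agrees almost everywhere with a
subharmonic function $\alpha$ on $D_1$. By the Cauchy--Schwarz inequality and \eqref{eq:dual},
$|\beta_n(z)|^2\leq C|\im z|^{-2}\int_{D_1\cap\R}\tilde r_nW_n\tilde r_n^\ast\,dx$. Now (W1) and \eqref{eq:clearing} give
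\[
\limsup_{n\to\infty}\tfrac1n\log|\beta_n(z)|\leq\sup_{x\in D_1\cap\R}\max_j\bigl(\deg_x(r\ell_j)-\varphi_j(x)\bigr)\leq\chi(z,r),\qquad z\in D_1\setminus\R.
\]
The second inequality holds for small $D_1$, since $\deg_z(r\ell_j)$ is continuous in $z$ or identically $-\infty$. It follows that
$\max(w(\cdot,r),\chi(\cdot,r))$ agrees almost everywhere with $\max(\alpha,\chi(\cdot,r))$, which is subharmonic on $D_1$.
By (S1) these local extensions fit together and form an $\cR$-family over $D$.
Since $u(z,\ell_j)-2\de\leq\varphi_j(x_0)-\de$ on $D$, Proposition \ref{prop:Phi}(ii) gives $\Phi=\Phi(u-2\de,\max(w,\chi))$ at the
generic points of $D$. The claim now follows from Proposition \ref{prop:Phi}(i).

So $\Phi$ agrees almost everywhere with a subharmonic function on the complement in $\C$ of $E$ and finitely many points.
Taking $M=I$ and using \eqref{eq:growth} and \eqref{eq:wgrowth} we get
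\[
0\leq\Phi(z)\leq N\bigl(C-(s'-s)\log(1+|z|)\bigr)_+ .
\]
By (S3), $\Phi=0$ almost everywhere, and then $\Phi(z_0)=0$ by Proposition \ref{prop:Phi}(i).

Thus there is a frame with $u(z_0,m_i)+w(z_0,m^i)<3\de$ for all $i$. Put $\Theta_n=\diag(e^{nu(z_0,m_i)})$. By the last identity in \eqref{eq:dual}
and the definition of $w$ we have for large $n$
\[
\bigl\|\Theta_nM_n(z_0)^{-1}K_d(z_0)^{-1/2}\bigr\|\leq e^{4\de n}.
\]
Taking determinants shows that the second lower limit is at least $\sum_iu(z_0,m_i)-4N\de\geq\tr u(z_0)-4N\de$.
Applying the matrix to $K_d(z_0)^{1/2}\ell_n(z_0)$ and using \eqref{eq:rate} shows that the first one is at least
$u_M(z_0,\ell)-4\de\geq u(z_0,\ell)-4\de$. Since $\de$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The limit distribution}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $U^s=\lim_{s'\downarrow s}v^{s'}$. By Proposition \ref{prop:upper} and (S2) we have $U^s\in\cU_s$.
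If $u\in\cU_s$, then $u\leq v^{s'}$ for all $s'>s$ by Proposition \ref{prop:lower} and (S1). So $U^s$ is the largest element of $\cU_s$.
By construction $U^{s'}$ decreases to $U^s$ as $s'\downarrow s$. Since $\tr$ is an infimum, also $\tr U^{s'}$ decreases to $\tr U^s$.

Let $z$ be generic and $d/n\to s$. As $K_d$ increases with $d$, we have
\begin{equation}\label{eq:limsup}
\limsup\tfrac1n\log|K_d(z)^{1/2}\ell_n(z)|\leq U^s(z,\ell).
\end{equation}
Apply this to the columns of a frame and use Hadamard's inequality. Together with Proposition \ref{prop:lower} this gives
\begin{equation}\label{eq:sandwich}
\sup_{\sigma<s}\tr U^{\sigma}(z)\leq\liminf\frac1{2n}\log\det K_d(z)\leq\limsup\frac1{2n}\log\det K_d(z)\leq\tr U^s(z).
\end{equation}

Every sequence of values of $n$ has a subsequence along which, for all rational $\sigma>0$, the numbers $\kappa_{n,\lfloor\sigma n\rfloor}$
and the measures $\nu_{n,\lfloor\sigma n\rfloor}$ have limits $\kappa'(\sigma)$ and $\mu'_\sigma$.
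For $d<d'$ the matrix $J_d$ is a principal submatrix of $J_{d'}$. By Cauchy interlacing the distribution functions of $\nu_{n,d}$ and
$\nu_{n,d'}$ differ by at most $N(d'-d)/n$. So $\mu'_\sigma$ extends to a weakly continuous family for all real $\sigma>0$, and
$\nu_{n,d}\to\mu'_s$ along the subsequence. For rational $\sigma>s$, \eqref{eq:detK} and \eqref{eq:sandwich} give
\[
\tr U^s(z)\leq\kappa'(\sigma)+\int\log|z-x|\,d\mu'_\sigma(x)\leq\tr U^\sigma(z).
\]
Letting $\sigma\downarrow s$ proves \eqref{eq:traceU} with $\mu_s=\mu'_s$ and some constant $\kappa(s)$.
As \eqref{eq:traceU} holds almost everywhere, it determines $\mu_s$ as $\frac1{2\pi}\De\tr U^s$. So the limit does not depend on the subsequence,
which proves (i). By \eqref{eq:traceU} at a fixed point, $\kappa$ is the difference of a non-decreasing and a continuous function. Hence it has at most
countably many discontinuities.

Assume that $\kappa$ is continuous at $s$. Then the outer terms in \eqref{eq:sandwich} agree, and $\kappa_{n,d}\to\kappa(s)$ by \eqref{eq:detK}.
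Given $\ep>0$, choose a frame with $\sum_iU^s(z,m_i)<\tr U^s(z)+\ep$ and put $\Theta_n=\diag(e^{nU^s(z,m_i)})$.
By \eqref{eq:limsup} the matrix $K_d(z)^{1/2}M_n(z)\Theta_n^{-1}$ has norm at most $e^{o(n)}$, and its determinant has modulus at least $e^{-\ep n}$ for large $n$.
So its singular values eventually lie between $e^{-2\ep n}$ and $e^{2\ep n}$.
As in Proposition \ref{prop:lower}, the lower limit corresponding to \eqref{eq:limsup} is therefore at least $U^s(z,\ell)-2\ep$.
Moreover, the singular values of $K_d(z)^{1/2}$ are within a factor $e^{2\ep n}$ of those of $\Theta_nM_n(z)^{-1}$. The $n$-th roots of the latter converge by
\eqref{eq:rate}, because the product of the $k$ largest singular values is comparable to the largest $k\times k$ minor.
Letting $\ep\to0$ and using \eqref{eq:Kandp} proves (iii).

Finally, $n^{-2}\log Z_d=-2\int_0^{d/n}\kappa_{n,\lfloor\sigma n\rfloor}\,d\sigma$, so (ii) follows from (iii) by bounded convergence.
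\end{proof}

\section{A real analytic weight without a limit distribution}\label{sec:counter}

For $N=1$ continuity of the external field suffices. We now show that for $N=2$ not even real analyticity suffices, and that the
polarity of $E$ in Theorem \ref{thm:main} cannot be relaxed. We use a lacunary series, as is customary for counterexamples in rational approximation.

\begin{thm}\label{thm:counter}
Let $E_0\subset\C\setminus[-1,1]$ be compact and not polar. There are a holomorphic function $f$ on $\C\setminus E_0$ and a constant $c>0$ such that for
\[
W_n=\ell\ell^\ast+e^{-2cn}I\quad\text{on }(-1,1),\qquad \ell=(f,1)^t,
\]
the measures $\nu_{n,n}$ do not converge. The same holds for the weight $e^{-nV}$ on $(-1,1)$, where $V=2c\,(I-\ell\ell^\ast/|\ell|^2)$ is Hermitian and
real analytic on $[-1,1]$.
\end{thm}

\begin{proof}
Let $\omega_y$ be the harmonic measure of the complement of $[-1,1]$ at $y$, so that $\omega_\infty$ is the arcsine law. If
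$y=\frac12(\zeta+\zeta^{-1})$ with $0<|\zeta|<1$, then the $k$-th Chebyshev moment of $\omega_y$ is $\operatorname{Re}\zeta^k$. This is non-zero
for $k=1$ or $k=2$, whereas both moments vanish for $\omega_\infty$. Some point of $E_0$ has only non-polar neighbourhoods in $E_0$.
Replacing $E_0$ by a small one of them, we may therefore assume that
$\hat\lambda=\int\omega_y\,d\lambda(y)\neq\omega_\infty$, where $\lambda$ is the equilibrium measure of $E_0$.

The monic Fekete polynomials $q_m$ of $E_0$ satisfy
$|q_m(z)|^{1/m}\to\exp\int\log|z-y|\,d\lambda(y)\geq\operatorname{cap}E_0$ locally uniformly on $\C\setminus E_0$, see \cite{ST}. Put
\[
f=\sum_{k\geq1}\frac{\eta^{m_k}}{q_{m_k}},\qquad \eta=\tfrac12\operatorname{cap}E_0,\qquad m_k=2^{3^k}.
\]
The terms are $O((2/3)^{m_k})$ on compact sets. Write the $k$-th partial sum as $R/S$ with $S=q_{m_1}\cdots q_{m_k}$. Then
$\deg R<\deg S\leq2m_k$, and on $[-1,1]$ we have $\log|S|=O(m_k)$ and $|R|\leq C|S|$.

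We consider $n=m_k^2$ and $n=m_k^3=m_{k+1}$, so that $\deg S=o(n)$. Recall that $\nu_{n,n}$ counts the eigenvalues of the form $\int x\,pW_np^\ast dx$ relative to
$\|p\|^2$. By the min-max principle its limit is unchanged if we restrict to a subspace of codimension $o(n)$, or if we change both forms by $o(\|p\|^2)$.
We restrict to the rows
\[
p=(Sa,\,b-Ra),\qquad \deg a<n-\deg S,\quad\deg b<n,
\]
for which $p\ell=b+Sa\,(f-R/S)$.

If $n=m_k^2$, then $f-R/S=o(e^{-cn})$, and uniformly on $[-1,1]$
\[
pW_np^\ast=(1+o(1))\Bigl(|b|^2+e^{-2cn}\bigl(|S|^2+|R|^2\bigr)|a|^2\Bigr).
\]
This is the sum of two scalar problems with constant external fields, so $\nu_{n,n}\to2\omega_\infty$.

If $n=m_{k+1}$, then $p\ell=h/q_n+O((2/3)^{n^3}|p|)$ with $h=bq_n+\eta^nSa$. Here $b$ and $\eta^nSa$ are the quotient and the remainder of $h$ on
division by $q_n$. So $h$ runs through a subspace of codimension $o(n)$ of the polynomials of degree less than $2n$. Moreover,
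$b(x)=\frac1{2\pi i}\oint h(y)q_n(y)^{-1}(y-x)^{-1}dy$ over a large fixed circle, which gives
\[
\max_{[-1,1]}|p|\leq e^{C_0n}\,\|h/q_n\|_{L^2(-1,1)}
\]
with $C_0$ independent of $c$. Take $c>C_0$. Then both forms agree up to $o(\|p\|^2)$ with those of $h$ for the scalar weight $|q_n|^{-2}$.
The positive measure $\omega_\infty+\hat\lambda$ has mass $2$, and its potential differs from that of $\lambda$ by a constant on $[-1,1]$. So it is the
equilibrium measure of this scalar problem, and $\nu_{n,n}\to\omega_\infty+\hat\lambda\neq2\omega_\infty$.

Finally, $C^{-1}W_n\leq e^{-nV}\leq CW_n$. By \eqref{eq:reproducing} and \eqref{eq:detK} the potentials of the zero counting measures of the two weights
differ by a constant plus $O(1/n)$. So these measures have the same limits along subsequences.
\end{proof}

\begin{rmk}
The computation for $n=m_{k+1}$ also applies to $\ell_n=(\eta^n(x-y)^{-n},1)^t$ with $y\notin[-1,1]$ and small $\eta>0$. This gives a weight of exponential type with
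$\mu_1=\omega_\infty+\omega_y$. Its eigenvalues are $1+o(1)$ and $e^{-2cn}$, whatever $y$ is. So no equilibrium problem
formulated in terms of the growth rates of the eigenvalues alone can describe the zeros.
\end{rmk}

\section{The continuum limit of the non-abelian Toda lattice}\label{sec:Toda}

We finally check that Theorem \ref{thm:main} covers the deformations discussed in Section \ref{sec:intro}, and we translate it to the lattice
\eqref{eq:Toda}. Let $\La_1,\dots,\La_q$ be matrix polynomials such that each $\La_i(0)$ has only real eigenvalues. This holds for all Hermitian matrix
polynomials, and for $x^k\La$ with $k\geq1$ and any constant matrix $\La$. Let $\varphi$ be continuous on $\R$, and let $W_n^0$ satisfy
$e^{-o(n)}I\leq e^{2n\varphi}W^0_n\leq e^{o(n)}I$ locally uniformly. Put
\begin{equation}\label{eq:flows}
W_n(x)=S_n(x)\,W_n^0(x)\,S_n(x)^\ast,\qquad S_n(x)=e^{-n\La_1(x)}\cdots e^{-n\La_q(x)}.
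\end{equation}

\begin{thm}\label{thm:Toda}
Let $W_n$ be a finite sum of weights of the form \eqref{eq:flows}, and assume \textup{(W3)} with $Q(x)/|x|\to\infty$.
Then $e^{-n\tau x}W_n(x)$ is of exponential type for each $\tau\in\R$. Let $\mu_{s,\tau}$ and $\kappa(s,\tau)$ be given by Theorem \ref{thm:main}, and put
$F(s,\tau)=-2\int_0^s\kappa(\sigma,\tau)\,d\sigma$. Then $F$ is convex in $\tau$ with locally Lipschitz derivative. As $d/n\to s$, the solution of
\eqref{eq:Toda} with initial weight $W_n$ satisfies
\[
\frac1{n^2}\log Z_d(n\tau)\to F(s,\tau),\qquad
\frac1n\sum_{k<d}\tr B_k(n\tau)\to-\frac{\partial F}{\partial\tau}(s,\tau)=\int x\,d\mu_{s,\tau}(x)
\]
locally uniformly in $\tau$, and $\tr C_d(n\tau)\to\partial^2F/\partial\tau^2$ as distributions in $\tau$.
\end{thm}

Note that the limit exists for all times. As in the scalar case \cite{DM}, the recurrence coefficients themselves may oscillate, so that only weak
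convergence can be expected for them.

\begin{cor}\label{cor:Hermite}
Let $W^{(\alpha,\nu)}$ be a Hermite type weight of \cite[\S3.1]{IKR}, and let $\La_1,\dots,\La_q$ be arbitrary constant complex matrices.
Then Theorems \ref{thm:main} and \ref{thm:Toda} hold for
\[
e^{-nx\La_1}\cdots e^{-nx\La_q}\;W^{(\alpha,\nu)}(\sqrt n\,x)\;e^{-nx\La_q^\ast}\cdots e^{-nx\La_1^\ast}.
\]
\end{cor}

Indeed, $W^{(\alpha,\nu)}(x)=e^{-x^2}L(x)\De L(x)^\ast$, where $\De>0$ is constant and both $L$ and $L^{-1}$ are polynomial. So we can take
$\varphi(x)=\frac12x^2$, and (W3) holds with $Q(x)=\frac14x^2-C$.

\begin{proof}[Proof of Theorem \ref{thm:Toda}]
Let $E$ be the finite set of branch points of the eigenvalues of all $\La_i$ that occur. On $X$ the distinct eigenvalues $\psi$ of such a
matrix $\La$ are holomorphic, the spectral projections $\Pi_\psi$ are meromorphic, and
\[
e^{-n\La}=\sum_\psi\bigl(e^{-\psi}\bigr)^n\sum_{k<N}\frac{(-n)^k}{k!}(\La-\psi)^k\,\Pi_\psi .
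\]
Let $G$ be generated by the $e^{-\psi}$, and $\F_0$ by the entries of the $(\La-\psi)^k\Pi_\psi$. Both are $\Ga$-invariant, since $\Ga$ permutes the eigenvalues.
Along a lift of a path tending to $0$, every $\psi$ has a real limit, so every $g\in G$ has a positive limit. This proves \eqref{eq:nonres}.
Now (W1) holds with the components of $\R\setminus E$ as intervals, the columns of the matrices $S_n$ as the $\ell_{j,n}$, and the functions
$\varphi(x)+\frac12\tau x$ as the $\varphi_j$. Conditions (W2) and (W3) hold uniformly for bounded $\tau$.

By Theorem \ref{thm:main} the functions $F_n(\tau)=n^{-2}\log Z_d(n\tau)$ converge pointwise to $F(s,\tau)$.
By \eqref{eq:tau} and Lemma \ref{lem:apriori} we have
\[
F_n'(\tau)=-\frac1n\sum_{k<d}\tr B_k(n\tau)=-\int x\,d\nu_{n,d}(x),\qquad 0\leq F_n''(\tau)=\tr C_d(n\tau)\leq Nb^2,
\]
with $b$ uniform for bounded $\tau$. So $F_n$ converges in $C^1$ on compact sets, and all statements follow.
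\end{proof}

\end{document}
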